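\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\ho}{h_{\mathrm o}}

\title{How far Hadwiger's conjecture fails in dense and in symmetric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every $n$-vertex graph $G$ of minimum degree at least $\frac{15}{16}n$ has an odd clique minor of order $\lfloor\frac23\chi(G)\rfloor$, and the constant $\frac23$ is optimal. If $\alpha(G)\ge3$, it also has one of order $\lfloor n/\alpha(G)\rfloor$, which is Hadwiger's bound up to rounding. Among graphs with $o(n^2)$ non-edges, the odd Hadwiger conjecture fails by a linear amount only if there is a linear-size induced subgraph of independence number at most two. Finally, every connected vertex-transitive graph with $\alpha\ge3$ satisfies a fractional form of Hadwiger's conjecture.
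\end{abstract}
\maketitle

\section{Introduction}

Let $h(G)$ be the largest order of a clique minor of a graph $G$. Hadwiger conjectured in 1943 that $\chi(G)\le h(G)$, and Gerards and Seymour later proposed a version with parities. An \emph{odd $K_t$ minor} consists of $t$ vertex-disjoint trees in $G$, each properly coloured black and white, such that any two of them are joined by an edge whose ends have the same colour. Writing $\ho(G)\le h(G)$ for the largest such $t$, the odd Hadwiger conjecture asserted that $\chi(G)\le\ho(G)$.

Both conjectures are false. K\"uhn, Sauermann, Steiner and Wigderson \cite{KSSW} constructed graphs with $\chi\ge(\frac32-o(1))\ho$. OpenAI \cite{OAI} then disproved Hadwiger's conjecture itself, and Ryan raised the ratio in that counterexample to $\frac32-o(1)$ (see \cite{Wood}). In the other direction, Norin \cite{Norin} proved that $\chi\le3h-2$, and Wood \cite{Wood} that $\chi\le3\ho-1$. The central question is now the optimal constant. Sharpening a conjecture of Steiner, Wood proposed the following answer.

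\begin{conjecture}[{\cite[Conjecture E]{Wood}}]\label{conj}
Every graph $G$ satisfies $\chi(G)\le\frac32\ho(G)$.
\end{conjecture}

This is known for graphs with $\alpha(G)\le2$ (up to rounding in \cite{KSSW}), and more generally for claw-free graphs, by a theorem of Kawarabayashi, Wood and Yip \cite{KWY} extending work of Chudnovsky and Fradkin \cite{CF}. Even its consequence $n\le\frac32\alpha(G)h(G)$ for $n$-vertex graphs is open. Duchet and Meyniel \cite{DM} proved this with the constant $2$, which was slightly lowered by Fox \cite{Fox} and by Balogh and Kostochka \cite{BK}.

We do not prove Conjecture~\ref{conj}, and we do not improve any of these bounds for general graphs. We treat dense graphs, which include the counterexamples of \cite{KSSW}, and vertex-transitive graphs. For dense graphs we obtain the conjectured constant, with no restriction on independent sets or induced subgraphs.

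\begin{theorem}\label{thm:dense}
Let $G$ be an $n$-vertex graph of minimum degree at least $\frac{15}{16}n$.
\begin{enumerate}
\item[(a)] We have $\ho(G)\ge\lfloor\frac23\chi(G)\rfloor$.
\item[(b)] If $a\ge3$ is an integer and $\alpha(G)\le a$, then $\ho(G)\ge\lfloor n/a\rfloor$.
\end{enumerate}
\end{theorem}

The counterexamples above all have independence number two. Part (b) shows that, for dense graphs, the bound $n/\alpha$ survives for every larger independence number. Our second theorem is a counterpart for the chromatic number. Let $s(G)$ be the largest order of an induced subgraph of $G$ with independence number at most two, and let $D(G)$ be the maximum degree of the complement of $G$.

\begin{theorem}\label{thm:stab}
Let $G$ be an $n$-vertex graph.
\begin{enumerate}
\item[(a)] If $D(G)\le n/(9\alpha(G)^2)$, then $\chi(G)\le\ho(G)+\lceil s(G)/6\rceil$.
\item[(b)] If $\eta>0$ and $G$ has at most $\eta n^2/2$ non-edges, then
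\[
\chi(G)\le\ho(G)+\lceil s(G)/6\rceil+3\eta^{1/3}n.
\]
\end{enumerate}
\end{theorem}

The value two is also exceptional when density is replaced by symmetry. The \emph{blow-up} $G[K_b]$ is obtained by replacing each vertex of $G$ with a clique of order $b$, and each edge with a complete bipartite graph.

\begin{theorem}\label{thm:trans}
Let $G$ be a connected vertex-transitive graph with $\alpha(G)\ge3$. There is a positive integer $b_0$ such that $\chi(G[K_b])\le h(G[K_b])$ for every positive multiple $b$ of $b_0$. If $\alpha(G)$ is odd or $G$ contains an induced claw, then $h$ may be replaced by $\ho$.
\end{theorem}

In other words, the fractional chromatic number of such a graph is at most its fractional Hadwiger number in the sense of Fox \cite{FoxFrac}. The claw-free case of the first assertion follows from a theorem of Fradkin \cite{Fradkin}, stated in Section~\ref{sec:proofs}. The constants in the first two theorems are best possible in the following sense.

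\begin{proposition}\label{prop:opt}
The constant $\frac23$ in Theorem~\ref{thm:dense}(a) cannot be increased, and the constant $\frac16$ in Theorem~\ref{thm:stab} cannot be decreased. Theorem~\ref{thm:dense}(b) is false for $a=2$ and asymptotically tight for $a=3$. For $a=4$, it becomes false if $\frac{15}{16}$ is replaced by a constant smaller than $\frac12$.
\end{proposition}

\section{Heuristics: paying for connectors}

This section is not needed for the proofs. Two disjoint vertex sets \emph{touch} if some edge joins them. The classes of an optimal colouring pairwise touch, since two classes that do not touch could be merged. They fail to form a clique minor only because they are disconnected. In a very dense graph, one additional vertex connects a small class. The question is where these connectors come from.

One source is to give up some classes entirely. If all classes have size two, each discarded class connects two others, and this produces the ratio $\frac32$. A class of size at least three has a cheaper source, namely one of its own vertices. A maximum independent set with one vertex removed still touches every disjoint independent set of size two. So each large class can supply one connector while remaining a branch set. This is the idea behind Theorem~\ref{thm:stab}.

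Theorems~\ref{thm:dense}(b) and~\ref{thm:trans} push the same pigeonhole observation further: two disjoint independent sets of size greater than $\alpha/2$ must touch. A branch set therefore needs only about half of a maximum independent set, and its connectors double this to about $\alpha$. For $\alpha=2$ the rounding costs a factor of $\frac32$. For larger $\alpha$ it can be absorbed.

We do not claim the pigeonhole observation itself as new. Packings of induced three-vertex paths, the smallest branch sets of this kind, are used in \cite{CS,Fradkin}. The growth procedure in Lemma~\ref{lem:grow} is that of Duchet and Meyniel \cite{DM}, and starting it from a claw goes back to Kawarabayashi, Plummer and Toft \cite{KPT}.

\section{The construction}\label{sec:construction}

Let $W$ be a non-empty independent set. A \emph{chain} on $W$ is a sequence of subsets of $W$, called \emph{links}, each of size at least two. We require that the links cover $W$, that consecutive links share exactly one vertex, and that non-consecutive links are disjoint. A one-vertex set has the empty chain.

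Each vertex lies in at most two links of a chain. Every set $W=\{w_1,\dots,w_r\}$ has a \emph{standard chain}
\[
\{w_1,w_2,w_3\},\ \{w_3,w_4,w_5\},\ \dots,
\]
whose last link has size two when $r$ is even. It has $\lfloor r/2\rfloor$ links.

A \emph{connector} for a link is a vertex adjacent to every vertex of the link. Suppose that $W_1,\dots,W_t$ are disjoint, pairwise touching independent sets, each equipped with a chain. Suppose also that the links have distinct connectors outside $W_1\cup\dots\cup W_t$. Joining each connector to the vertices of its link turns every $W_i$ into a tree. Colour the sets $W_i$ white and the connectors black. Any two trees are joined by an edge with white ends, so they form an odd $K_t$ minor. The following lemma finds the connectors.

\begin{lemma}\label{lem:connect}
Let $W_1,\dots,W_t$ be disjoint, non-empty, pairwise touching independent sets in $G$, each equipped with a chain. Suppose that there are $\ell$ links in total, each link has at most $\sigma$ vertices, and each vertex lies in at most $\mu$ links. If some set $U$ disjoint from all the $W_i$ satisfies
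\[
|U|\ge\ell\qquad\text{and}\qquad|U|\ge(\sigma+\mu)D(G),
\]
then $\ho(G)\ge t$.
\end{lemma}

\begin{proof}
Write $D=D(G)$. By Hall's theorem, it suffices to rule out a family $\mathcal A$ of links whose set $N$ of connectors in $U$ satisfies $|N|<|\mathcal A|$. Since $|\mathcal A|\le|U|$, there would be a vertex $u\in U\setminus N$. Every link in $\mathcal A$ contains a non-neighbour of $u$, so $|\mathcal A|\le\mu D$. On the other hand, any one link of $\mathcal A$ has at least $|U|-\sigma D$ connectors in $U$. Hence $|U|-\sigma D\le|N|<\mu D$, a contradiction.
\end{proof}

\subsection*{Organization and notation}
Section~\ref{sec:lemmas} gives three ways of producing pairwise touching independent sets. Section~\ref{sec:proofs} deduces the theorems, Section~\ref{sec:remarks} explains where the method stops, and the appendix proves Proposition~\ref{prop:opt}. All graphs are finite, simple and non-empty. A \emph{claw} is a copy of $K_{1,3}$, and $N[W]$ consists of $W$ and all vertices with a neighbour in $W$. For an integer $a\ge3$, put
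\[
m=\lfloor a/2\rfloor+1\qquad\text{and}\qquad q=a-m.
\]
Then $q\ge1$ and $m\in\{q+1,q+2\}$.

\section{Combinatorial lemmas}\label{sec:lemmas}

The first lemma finds as many touching sets as Hadwiger's bound requires, each of size at most $m$.

\begin{lemma}\label{lem:half}
Let $a\ge3$ and $t\ge1$. If $G$ has at least $at$ vertices and $\alpha(G)\le a$, then $G$ has $t$ disjoint, non-empty, pairwise touching independent sets, each of size at most $m$.
\end{lemma}

\begin{proof}
Start with $R=V(G)$. While fewer than $t$ sets have been chosen and $\alpha(G[R])\ge q+1$, choose an independent subset of $R$ of size $\min\{m,\alpha(G[R])\}$ and remove it from $R$. Every chosen set has size at least $q+1$.

Suppose that $W$ is chosen before $W'$. If $|W|=m$, then $|W|+|W'|\ge m+q+1>a$, so the two sets touch. Otherwise $W$ is a maximum independent set of an induced subgraph containing $W'$, and again they touch. We are therefore done if $t$ sets are chosen.

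If the procedure stops earlier, then $\alpha(G[R])\le q$ and
\[
|R|\ge at-m(t-1)>q(t-1).
\]
Thus $\chi(G[R])\ge t$. Any $t$ classes of an optimal colouring of $G[R]$ pairwise touch, and each has size at most $q<m$.
\end{proof}

The next lemma lets every large colour class give up a vertex. The delicate point is that the class must still touch the classes of size one.

\begin{lemma}\label{lem:donate}
Every graph $G$ has a proper colouring with non-empty classes $I_1,\dots,I_k$, and sets $W_i\subseteq I_i$, with the following properties.
\begin{enumerate}
\item[(i)] If $|I_i|\ge3$, then $|W_i|=|I_i|-1$. Otherwise $W_i=I_i$.
\item[(ii)] The sets $W_1,\dots,W_k$ pairwise touch.
\item[(iii)] At most $s(G)/2$ classes have size two.
\end{enumerate}
\end{lemma}

\begin{proof}
Among all proper colourings, with classes listed in non-increasing order of size, choose one for which $(|I_1|,|I_2|,\dots)$ is lexicographically largest. Then $I_i$ is a maximum independent set of $G_i:=G[I_i\cup\dots\cup I_k]$ for every $i$. In particular, the classes of size at most two together induce a graph of independence number at most two. This gives (iii).

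Call a vertex \emph{single} if it forms a class by itself. Fix a class $I_i$ of size at least three. Every single vertex has a neighbour in $I_i$. Call $x\in I_i$ \emph{needed} if it is the only neighbour in $I_i$ of some single vertex.

We claim that at most one vertex of $I_i$ is needed. Suppose that distinct vertices $x,x'$ are needed, as witnessed by single vertices $y,y'$. Then $y\ne y'$, and $y'$ is not adjacent to $x$. Replace the three classes $I_i,\{y\},\{y'\}$ by the two independent sets
\[
(I_i\setminus\{x\})\cup\{y\}\qquad\text{and}\qquad\{x,y'\}.
\]
In the sequence of sizes, two entries equal to $1$ are replaced by one entry equal to $2$. This contradicts the choice of the colouring, and proves the claim.

Obtain $W_i$ by deleting from $I_i$ a vertex that is not needed. For classes of size at most two, put $W_i=I_i$. To check (ii), let $i<j$. If $W_i=I_i$, then $W_i$ touches $W_j$ because it is a maximum independent set of $G_i$. So assume that $|I_i|\ge3$. If $|W_j|\ge2$, then $|W_i|+|W_j|>\alpha(G_i)$, and the sets touch. If $|W_j|=1$, then $W_j$ consists of a single vertex, which has a neighbour in $W_i$ by construction.
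\end{proof}

The last lemma needs no density assumption, but it produces only one branch set.

\begin{lemma}\label{lem:grow}
Let $G$ be connected with $\alpha(G)=a\ge3$. Suppose that $a$ is odd or that $G$ contains an induced claw. Then $G$ contains a properly two-coloured tree $T$ on at most $a$ vertices whose white class $W$ is independent in $G$, and such that either $|W|>a/2$ or $W$ is a maximal independent set of $G$.
\end{lemma}

\begin{proof}
If $a$ is odd, start with one white vertex. If $a$ is even, start with an induced claw whose leaves are white. In both cases $|W|\le m$ initially. We maintain that $W$ is independent, that $V(T)\subseteq N[W]$, and that
\[
|V(T)|\le\begin{cases}2|W|-1&\text{if $a$ is odd,}\\ 2|W|-2&\text{if $a$ is even.}\end{cases}
\]

Suppose that $|W|<m$ and $W$ is not maximal. Since $G$ is connected, there is an edge $vu$ with $v\in N[W]$ and $u\notin N[W]$. Then $v\notin W$ and $u\notin V(T)$. If $v\notin V(T)$, attach $v$ as a black leaf to one of its neighbours in $W$. In either case, attach $u$ to $v$ as a white leaf. The invariants are preserved.

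When the procedure stops, $|W|\le m$, and hence $|V(T)|\le a$. Moreover, either $|W|=m>a/2$ or $W$ is maximal.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{Graphs of large minimum degree}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
The hypothesis gives $D(G)\le n/16$. In both parts we use standard chains, so that Lemma~\ref{lem:connect} applies with $\sigma=3$ and $\mu=2$.

For (a), let $t=\lfloor\frac23\chi(G)\rfloor$. Let $W_1,\dots,W_t$ be the $t$ smallest classes of an optimal colouring, and let $U$ be the set of remaining vertices. The sets $W_i$ pairwise touch and have total size at most $2n/3$. So there are at most $n/3$ links, while $|U|\ge n/3\ge5D(G)$. Lemma~\ref{lem:connect} gives $\ho(G)\ge t$.

For (b), let $t=\lfloor n/a\rfloor$, which we may assume is positive. Take $W_1,\dots,W_t$ from Lemma~\ref{lem:half}, and again let $U$ be the set of remaining vertices. Then
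\[
|U|\ge n-mt\ge\frac qa\,n\ge qt.
\]
Each chain has at most $\lfloor m/2\rfloor\le\lfloor(q+2)/2\rfloor\le q$ links, so there are at most $|U|$ links in total.

If $a\ne4$, then $q/a\ge\frac13$, and so $|U|\ge5D(G)$. If $a=4$, then $m=3$ and each chain has at most one link. We may then take $\mu=1$, and we have $|U|\ge n/4\ge4D(G)$. In both cases Lemma~\ref{lem:connect} applies.
\end{proof}

\subsection{The role of independence number two}

\begin{proof}[Proof of Theorem~\ref{thm:stab}(a)]
Write $\alpha=\alpha(G)$ and $D=D(G)$. Complete graphs satisfy the statement, so assume that $\alpha\ge2$. Apply Lemma~\ref{lem:donate}, and let $k_1$, $k_2$ and $k_3$ count the classes of size one, of size two, and of size at least three. Thus $\chi(G)\le k=k_1+k_2+k_3$.

Suppose first that $k_2+k_3\ge\frac32(\alpha+1)D$. Discard $d=\lceil k_2/3\rceil$ classes of size two. Let $U$ consist of their vertices, together with the vertices in the sets $I_i\setminus W_i$. Give each remaining set $W_i$ of size at least two the chain whose only link is $W_i$. The number of links is $k_3+k_2-d$, and
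\[
|U|=k_3+2d\ge k_3+k_2-d,\qquad|U|\ge\tfrac23(k_2+k_3)\ge(\alpha+1)D.
\]
Lemma~\ref{lem:connect}, with $\sigma=\alpha$ and $\mu=1$, gives $\ho(G)\ge k-d$. Since $d\le\lceil s(G)/6\rceil$ by Lemma~\ref{lem:donate}(iii), the result follows.

Now suppose that $k_2+k_3<\frac32(\alpha+1)D$. As $\alpha\ge2$, we have
\[
(\alpha+6)(k_2+k_3)\le\tfrac32(\alpha+6)(\alpha+1)D\le9\alpha^2D\le n.
\]
Hence $k_1\ge n-\alpha(k_2+k_3)\ge6(k_2+k_3)$. The classes of size one form a clique, so $\ho(G)\ge k_1$ and $s(G)\ge k_1$. Therefore
\[
\chi(G)\le k_1+k_2+k_3\le\ho(G)+s(G)/6.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}(b)]
Put $\theta=\eta^{1/3}$. We may assume that $\theta<\frac13$, since otherwise the statement is trivial. Delete every vertex with more than $\theta^2n$ non-neighbours. At most $\theta n$ vertices are deleted, so the resulting graph $G'$ satisfies
\[
\chi(G)\le\chi(G')+\theta n\qquad\text{and}\qquad D(G')\le\theta^2n.
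\]

Apply Lemma~\ref{lem:donate} to $G'$, obtaining $k\ge\chi(G')$ classes, of which $k_2$ have size two. Discard the classes of size greater than $1/\theta$, of which there are at most $\theta n$. Also discard $d=\lceil k_2/3\rceil\le\lceil s(G)/6\rceil$ classes of size two. Let $U$ consist of the vertices of these $d$ classes, together with the vertex in $I_i\setminus W_i$ for each remaining class of size at least three. As in part (a), $|U|$ is at least the number of remaining sets $W_i$ of size at least two.

Each of these sets has at most $1/\theta$ vertices. So all but at most $D(G')/\theta\le\theta n$ vertices of $U$ are connectors for it. Assign distinct connectors to these sets one at a time. While more than $\theta n$ of the sets are unassigned, more than $\theta n$ vertices of $U$ are unused, and the assignment can continue. Discard the at most $\theta n$ sets left unassigned.

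By the construction in Section~\ref{sec:construction}, the surviving sets, including those of size one, give an odd clique minor. Hence $\ho(G)\ge k-d-2\theta n$. Together with $\chi(G)\le k+\theta n$, this proves the statement.
\end{proof}

\subsection{Vertex-transitive graphs}

We need the following published result for one case.

\begin{theorem}[Fradkin \cite{Fradkin}]\label{thm:fradkin}
Every connected graph $H$ with no induced claw and with $\alpha(H)\ge3$ satisfies $h(H)\ge|V(H)|/\alpha(H)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
Let $n=|V(G)|$ and $a=\alpha(G)$, and let $\Gamma$ be the automorphism group of $G$. Since $n$ divides $|\Gamma|$, the number $b_0=a|\Gamma|/n$ is an integer. Fix $b=jb_0$ with $j\ge1$, and put $H=G[K_b]$ and $t=j|\Gamma|=bn/a$.

For $X\subseteq V(G)$, consider the list of $t$ sets containing $\gamma(X)$ exactly $j$ times for each $\gamma\in\Gamma$. By transitivity, each vertex of $G$ lies in exactly $b|X|/a$ members of the list. If $|X|\le a$, we can therefore lift the members to pairwise disjoint subsets of $V(H)$, by giving distinct occurrences of a vertex distinct copies of it. When $X$ is a maximum independent set, the lifts partition $V(H)$ into independent sets. Thus $\chi(H)\le t$.

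Suppose that $a$ is odd or that $G$ contains an induced claw. Take $T$ and $W$ from Lemma~\ref{lem:grow}, and let $X=V(T)$. The lifts give $t$ disjoint properly two-coloured trees in $H$.

Any two images of $W$ under $\Gamma$ either intersect or touch. Otherwise their union would be an independent set of size $2|W|$ properly containing an image of $W$, which both alternatives in Lemma~\ref{lem:grow} exclude. Distinct copies of one vertex are adjacent in $H$. So in either case the corresponding trees are joined by an edge with white ends. Hence $\ho(H)\ge t\ge\chi(H)$.

In the remaining case $G$ has no induced claw, and neither does $H$. Since $H$ is connected and $\alpha(H)=a$, Theorem~\ref{thm:fradkin} gives $h(H)\ge bn/a=t\ge\chi(H)$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Lemmas~\ref{lem:half} and~\ref{lem:donate} hold for all graphs. Density and symmetry are used only to connect many sets disjointly, and some hypothesis is needed at that step. Consider $P_{2r+1}[K_b]$, where $P_{2r+1}$ is the path on $2r+1$ vertices. Every connected set with more than $\alpha/2$ independent vertices meets the middle clique or, when $r$ is even, one of its two neighbouring cliques is not enough to avoid it; in any case the sets compete for cliques of order $b$ near the middle. The clique minor of order $2b$ in this graph is instead found inside two consecutive cliques. A proof of Conjecture~\ref{conj} along our lines would have to pass between these global and local structures without loss. We have not been able to do this.

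A more modest question is whether Theorem~\ref{thm:dense}(b) holds for ordinary minors in all $\lceil n/a\rceil$-connected graphs. A positive answer would show that, for the bound $n/\alpha$, small separators and independence number two are the only obstructions.

\appendix
\section{Optimality of the constants}

\begin{proof}[Proof of Proposition~\ref{prop:opt}]
Theorem~1.4 of \cite{KSSW} gives $n$-vertex graphs $G_n$ with $\alpha(G_n)\le2$ and $\ho(G_n)\le(\frac13+o(1))n$. These graphs can be taken to satisfy $D(G_n)=o(n)$. Indeed, in the notation of that paper, the complement of $G_n$ is contained in the union of two blow-ups of $m$-vertex graphs. By \cite[Lemma~4.1]{KSSW}, with high probability both graphs have maximum degree at most $2pm$ and all parts have size at most $2n/m$. Hence $D(G_n)\le8pn$, and $p=o(1)$.

For large $n$, the graph $G_n$ therefore satisfies the hypotheses of Theorems~\ref{thm:dense} and~\ref{thm:stab}(a), and those of Theorem~\ref{thm:stab}(b) with $\eta=o(1)$. It has $\chi(G_n)\ge n/2$ and $s(G_n)=n$. This proves the assertions about $\frac23$ and $\frac16$, and those about $a=2$ and $a=3$.

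Finally, the disjoint union of two copies of $G_n$ has $N=2n$ vertices, independence number at most $4$, and minimum degree $(\frac12-o(1))N$. Its largest odd clique minor has order at most $(\frac16+o(1))N$, which is less than $\lfloor N/4\rfloor$ for large $N$.
\end{proof}

\end{document}
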